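\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
{\large\sc The Complete Set of Matone-Type Relations\\ with Gravitational Couplings}
\vskip 1cm
{\large\bf Abstract}
\end{center}
In $N=2$ $SU(n)$ gauge theories with gravitational couplings $\e_1,\e_2$, Matone's relation gives $\langle\tr\varphi^2\rangle$ as a derivative of the prepotential, and the chiral ring relations reduce every correlator to those of products of $\tr\varphi^2,\dots,\tr\varphi^n$. We prove that there are no further algebraic or differential relations. For all non-zero $\e_1,\e_2$, the self-dual case included, the remaining correlators and all their derivatives with respect to the v.e.v.'s are algebraically independent. The independence persists with fundamental or adjoint matter of generic mass. It follows that the potential $V(u)$ in Matone's differential equation, whose determination was left open by Flume, Fucito, Morales and Poghossian, satisfies no algebraic differential equation. It also follows that no differential relation ties $\langle\tr\varphi^m\rangle$, $3\le m\le n$, to the prepotential. For the pure theory we extract from the blow-up formula a non-local relation which does so, and which determines all chiral correlators from the prepotential.
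\vfill
\end{titlepage}

\section{Introduction}

The expectation values of the chiral operators $O_m=\tr\varphi^m$ are the gauge invariant coordinates on the Coulomb branch of $N=2$ supersymmetric Yang-Mills theory. For $SU(2)$, Matone \cite{Matone} identified $u=\langle O_2\rangle$ with a derivative of the prepotential. The v.e.v. $a(u)$ obeys the Picard-Fuchs equation of the Seiberg-Witten curve \cite{SW},
\beq
\frac{\partial^2a}{\partial u^2}+V(u)\,a=0, \label{PF}
\eeq
with $V$ a rational function. Hence $u(a)$ solves a non-linear differential equation, and all instanton corrections to the prepotential follow by recursion.

Flume, Fucito, Morales and Poghossian \cite{FFMP} studied these matters in the background of \cite{Nek}, whose parameters $\e_1,\e_2$ generate the gravitational couplings (see also \cite{LMN}). They proved that Matone's relation is exact in $\e_1,\e_2$. They also computed, up to four instantons, the first gravitational correction to the chiral ring relations of \cite{CDSW}. They posed the problem of finding $V(u)$ for $\e_1,\e_2\neq0$.

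Deformed chiral ring relations were later obtained in \cite{FMP,BFM}. They were derived systematically in \cite{JZ}, and in \cite{RS} for adjoint matter, from Nekrasov's loop equations \cite{qq}. These works produce relations, but they do not say when the list is complete. For $SU(3)$, for instance, it is remarked in \cite{JZ} that $\langle O_3^2\rangle$ cannot be expressed through $\langle O_2\rangle$ and $\langle O_3\rangle$. We know of no proof of this, nor of an answer to the question about $V(u)$.

In this paper we determine all the relations. Let $\cZ$ be the $SU(n)$ instanton partition function, $n\ge2$, and put $\cZ_f=\cZ\langle f\rangle$ for a polynomial $f$ in the $O_m$. These are formal series in the instanton parameter $q$, with coefficients in the field $\C(a)$ of rational functions of the $n-1$ v.e.v.'s. We call a monomial $K$ in $O_2,\dots,O_n$ \emph{basic}, including $K=1$. We denote by $\cR$ the ring generated by $\C(a)$ and by the Laurent series $\C((q))$. The theory may be pure, or contain $N_f\le2n$ fundamentals of masses $M_i$, or one adjoint of mass $M$. We assume
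\beq
nM_i\notin\Lambda,\qquad M\notin\Lambda,\qquad \Lambda=\Z\e_1+\Z\e_2 . \label{mass}
\eeq
Our main result is the following.
\begin{quote}\it
For all non-zero complex numbers $\e_1,\e_2$, the series $\partial_a^I\cZ_K$, with $K$ running over the basic monomials and $I$ over all multi-indices, are algebraically independent over $\cR$.
\end{quote}
In the pure theory and with fundamentals, every algebraic differential relation among chiral correlators is therefore a consequence of Matone's relation and of the loop equations. The result proves the remark of \cite{JZ}. It also answers the question of \cite{FFMP} in the negative, in the sense that $V(u)$ solves no algebraic differential equation. Some condition like (\ref{mass}) is necessary: for $M=0$ the function $\cZ$ does not depend on $a$, and further solvable masses are discussed in \cite{Nemkov}.

The proof uses the poles in $a$. Their residues are again correlators, as in Zamolodchikov's recursion \cite{Zam,Pog}. For $\cZ$ itself the residue formula was proved for all $n$ in \cite{SB}. The use of new denominators as an obstruction to differential equations goes back to Hurwitz \cite{Hur}. What we add is that poles of very high winding number turn any non-linear relation into a linear one, between correlators at two \emph{independent} points of the Coulomb branch.

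An extension of Matone's relation to the higher Casimirs must then be non-local. We obtain one for the pure theory by inverting the blow-up formula of Nakajima and Yoshioka \cite{NY1,NY3}.

The paper is organized as follows. Section 2 recalls the localization formula and the known relations. Section 3 computes the polar parts of the correlators. Section 4 proves the main result and draws its consequences. Section 5 treats the higher Casimirs, and the appendix checks the resulting formula at one instanton.

\section{Preliminaries}

\subsection{The localization formula}

We use the fixed point formulae of \cite{Nek,FP,NY1,LMN,FFMP}, and write $\varphi$ for the equivariantly closed field called $\tilde\varphi$ in \cite{FFMP}. Let $\sum_\alpha a_\alpha=0$, $\e=\e_1+\e_2$, $T_i=e^{\e_i}$ and $\Pi=(1-T_1)(1-T_2)$. A fixed point is a set $Y=(Y_1,\dots,Y_n)$ of Young diagrams, and the number of boxes $|Y|$ is its winding number. The $i$-th box in the $j$-th row of $Y_\alpha$ has position $\phi=a_\alpha+(i-1)\e_1+(j-1)\e_2$. The Chern character is
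\beq
\chi=W-\Pi\sum_{\phi\in Y}e^{\phi},\qquad W=\sum_\alpha e^{a_\alpha},
\eeq
and $O_m$ is the $m$-th power sum of its weights,
\beq
O_m(Y)=\sum_\alpha a_\alpha^m-\sum_{\phi\in Y}\big[\phi^m-(\phi+\e_1)^m-(\phi+\e_2)^m+(\phi+\e)^m\big]. \label{Om}
\eeq
Note that $O_1=0$. If a star reverses all weights, the tangent space has character
\beq
\cT(a,Y)=\frac{WW^*-\chi\chi^*}{\Pi^*}=\sum_{\alpha,\beta}e^{a_\alpha-a_\beta}\cN(Y_\alpha,Y_\beta), \label{T}
\eeq
\beq
\cN(\lambda,\mu)=\sum_{(i,j)\in\lambda}T_1^{\lambda_j-i+1}T_2^{j-\mu'_i}+\sum_{(i,j)\in\mu}T_1^{i-\mu_j}T_2^{\lambda'_i-j+1}, \label{N}
\eeq
where $\lambda_j$ and $\lambda'_i$ are the lengths of rows and columns. The correlators are
\beq
\cZ_f=\sum_Yq^{|Y|}\,w_Y\,f(Y),\qquad w_Y=\prod_{\phi\in Y}Q(\phi)\prod_{\omega\in\cT(a,Y)}\frac1\omega , \label{Zf}
\eeq
with $Q(z)=\prod_{i=1}^{N_f}(z+M_i)$. For adjoint matter $Q=1$, and $1/\omega$ is replaced by $(\omega+M)/\omega$.

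Since $O_2(Y)=\sum a_\alpha^2-2\e_1\e_2|Y|$, we have Matone's relation \cite{FFMP} in the form
\beq
\cZ_{O_2f}=\Big(\sum_\alpha a_\alpha^2-2\e_1\e_2\,q\partial_q\Big)\cZ_f . \label{matone}
\eeq

We shall need to know which poles survive in the sum (\ref{Zf}), with $\e_1,\e_2$ regarded as variables. The coefficient of $q^k$ is the equivariant integral of a polynomial in Chern classes over the smooth ADHM manifold. This manifold maps properly to a vector space, whose coordinates are finitely many of the $U(k)$ invariants $\tr B\cdots B$ and $(JB\cdots BI)_{\alpha\beta}$ of the ADHM matrices \cite{NY1}. The integral is thus a polynomial divided by the product of their weights. These are of the form $i\e_1+j\e_2$ with $i,j\ge0$, or $a_\alpha-a_\beta+r\e_1+s\e_2$ with $r,s\ge1$.

Each pole must also appear in (\ref{T}). The diagonal blocks have weights $\pm(i\e_1-j\e_2)$ with $i,j\ge0$, so the only $a$-independent poles are at $\e_1\e_2=0$. A monomial $T_1^rT_2^s$ with $r,s\ge1$ occurs in $\cN(\lambda,\mu)$ only through a box $(i,j)\in\lambda$ with
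\beq
\lambda_j-i+1=r,\qquad j-\mu'_i=s. \label{box}
\eeq
This forces $\lambda$ to contain the rectangle with $s$ rows of length $r$. Since $\cN(\mu,\lambda)=T_1T_2\,\cN(\lambda,\mu)^*$, the opposite block has a weight vanishing on the same hyperplane only if $\cN(\lambda,\mu)$ contains $T_1^{r+1}T_2^{s+1}$. The poles of the coefficient of $q^k$ therefore lie on
\beq
\e_1\e_2=0\qquad\mbox{or}\qquad a_\beta-a_\alpha=r\e_1+s\e_2,\quad \alpha\ne\beta,\quad r,s\ge1,\quad rs\le k. \label{poles}
\eeq
In particular $\cZ_f$ is defined for all non-zero $\e_1,\e_2$, even when single terms of (\ref{Zf}) are not.

\subsection{The loop equations}

For the pure theory and for fundamental matter we recall the argument of \cite{qq,JZ}, allowing an arbitrary insertion $f$. Let
\beq
\cY(z)=z^n\exp\Big(-\sum_m\frac{O_m}{mz^m}\Big)=\sum_{m\ge0}\cY_m\,z^{n-m}.
\eeq
At a fixed point, and for generic parameters, $\cY$ is rational. It has simple zeros at the positions of the addable boxes, and $\cY(z+\e)$ has simple poles at those of the removable ones. If $Y'$ is $Y$ with a box added at $\phi$, then (\ref{T}) gives $\cT'-\cT=e^{-\phi}\chi+T_1T_2e^{\phi}\chi'^*$. Taking the product of the weights,
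\beq
w_{Y'}\Res_{z=\phi}\cY(z+\e)\big|_{Y'}=(-1)^{n+1}w_Y\,Q(\phi)\Res_{z=\phi}\frac1{\cY(z)}\Big|_Y .
\eeq
Let $S_z$ be the substitution which adds a box at $z$ in (\ref{Om}). The poles cancel in pairs in the correlator of $f\,\cY(z+\e)+(-1)^nq\,Q(z)S_zf/\cY(z)$, which is therefore a polynomial in $z$. Shifting $z$ by $-\e$ and expanding at infinity, we get for $j\ge1$
\beq
\langle f\,\cY_{n+j}\rangle=(-1)^{n+1}q\,[z^{-j}]\Big\langle\frac{Q(z-\e)\,S_{z-\e}f}{\cY(z-\e)}\Big\rangle . \label{loop}
\eeq

Give $O_m$ degree $m$. Since $\cY_m+O_m/m$ is a polynomial in the lower $O$'s, any polynomial of degree $\le D$ is a combination of basic monomials and of terms $f\cY_{n+j}$, all of degree $\le D$. Equation (\ref{loop}) replaces the latter by $q$ times polynomials of degree $\le D-2n+N_f$. By iteration,
\beq
\cZ_f=\sum_{K\ {\rm basic},\ \deg K\le\deg f}A_{f,K}(q)\,\cZ_K,\qquad A_{f,K}\in\C[[q]]. \label{reduce}
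\eeq
For pure $SU(2)$ one finds for example $\langle O_4\rangle=\frac12u^2+4q-\e_1\e_2\,q\partial_qu$.

\section{The poles of the correlators}

We use the coordinates
\beq
x=a_2-a_1,\qquad y_\gamma=a_\gamma-\tfrac12(a_1+a_2),\quad\gamma=3,\dots,n .
\eeq
By Weyl symmetry $\cZ_f(x,y)$ is even in $x$. A rational function is called regular along $x=x_0$ if its denominator is not divisible by $x-x_0$.

\subsection{Simple poles}

Let $\e_1/\e_2\notin{\mathbb Q}$, or let $\e_1,\e_2$ be variables. Fix $r,s\ge1$ and consider the hyperplane $x=r\e_1+s\e_2$. Take $|Y|<rs+r$ and write $Y_1=\lambda$, $Y_2=\mu$.

In this range $\lambda_{s+1}<r$. Hence $T_1^{r+1}T_2^{s+1}$ does not occur in $\cN(\lambda,\mu)$, and (\ref{box}) forces $j=s$, $i=\lambda_s-r+1$, $\mu'_i=0$. So there is a vanishing weight if and only if $\lambda_s-r\ge\mu_1$. There is then exactly one, namely $r\e_1+s\e_2-x$. To such a $Y$ we associate
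\beq
\hat Y_1=(\lambda_{s+1},\lambda_{s+2},\dots),\qquad \hat Y_2=(\lambda_1-r,\dots,\lambda_s-r,\mu_1,\mu_2,\dots),
\eeq
placed at $\hat a_1=a_1+s\e_2$ and $\hat a_2=a_2-s\e_2$. The other diagrams and v.e.v.'s are unchanged. This is a bijection onto the set of all $\hat Y$ with $|\hat Y|<r$, and $|Y|=|\hat Y|+rs$.

Let $Y^0$ consist of the $r\times s$ rectangle alone, in the first diagram. On the hyperplane the box positions of $Y$ are those of $Y^0$ together with those of $\hat Y$, and $\chi(a,Y^0)=\sum e^{\hat a_\alpha}$. Using the first form of (\ref{T}) we get
\beq
\chi(a,Y)=\chi(\hat a,\hat Y),\qquad \cT(a,Y)=\cT(a,Y^0)+\cT(\hat a,\hat Y).
\eeq
Thus $f$ has the same value at the two fixed points, and the weight factorizes. Summing over $\hat Y$,
\beq
\Res_{x=r\e_1+s\e_2}\cZ_f=q^{rs}R_{rs}(y)\,\cZ_f(r\e_1-s\e_2,y)\quad\bmod q^{rs+\max(r,s)}, \label{res}
\eeq
and to this order the pole is simple. The case $s>r$ follows by exchanging $\e_1$ and $\e_2$. The factor $R_{rs}$ is the residue of $w_{Y^0}$, which by (\ref{N}) is
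\beq
R_{rs}=-\prod_{\substack{-r<i\le r,\ -s<j\le s\\ (i,j)\ne(0,0)}}\frac1{i\e_1+j\e_2}\ \prod_{\phi\in Y^0}\frac{Q(\phi)}{\prod_{\gamma\ge3}(\phi+\e-a_\gamma)(a_\gamma-\phi)} . \label{R}
\eeq
For adjoint matter this is multiplied by $\prod_{\omega\in\cT(a,Y^0)}(\omega+M)$. For $f=1$, (\ref{res}) is a truncation of the formula of \cite{SB}. We will use the fact that $R_{rs}$ does not depend on $f$.

\subsection{Double poles}

When $\e_1/\e_2$ is rational the poles collide. Write $\e_1/\e_2=\sigma p/p'$, with $\sigma=\pm1$ and $p,p'$ coprime positive integers. The quantities $h_1=\sigma p'\e_1$ and $h_2=p\e_2$ then have a common value $h$. We study the hyperplane $x=x_\nu\equiv(\nu+\sigma)h$, for a large integer $\nu$.

The equation $r\e_1+s\e_2=\pm x_\nu$ requires $r=p'r_0$, $s=ps_0$ and $\sigma r_0+s_0=\pm(\nu+\sigma)$. The solutions $(r_0,s_0)=(\nu,1)$ and $(1,\nu)$ have $rs=\ell_\nu\equiv pp'\nu$. All other positive solutions have $rs\ge2pp'(\nu-1)$.

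Fix $L$, take $\nu$ large, and work modulo $q^{\ell_\nu+L}$. Let $\e_1,\e_2$ vary near their given values. By (\ref{poles}), only two polar hyperplanes approach $x=x_\nu$:
\beq
x^{(1)}=\nu h_1+\sigma h_2,\qquad x^{(2)}=\nu h_2+\sigma h_1 .
\eeq
By (\ref{res}) and evenness, the residues there are $f$-independent multiples of $q^{\ell_\nu}\cZ_f$, evaluated at $\hat x^{(1)}=\nu h_1-\sigma h_2$ and $\hat x^{(2)}=\nu h_2-\sigma h_1$ respectively. The affine function
\[
\xi(x)=\hat x^{(1)}+\frac{\nu+\sigma}{\nu-\sigma}\,(x-x^{(1)})
\]
sends $x^{(i)}$ to $\hat x^{(i)}$ for both $i$. Let $G_\nu$ be the coefficient of $q^{\ell_\nu}$ in $\cZ$. Then
\beq
\cZ_f(x,y)-q^{\ell_\nu}G_\nu(x,y)\,\cZ_f(\xi(x),y) \label{diff}
\eeq
has no pole on either hyperplane. The first $L$ coefficients of $\cZ_f(\xi(x),y)$ bring in no new pole nearby, again by (\ref{poles}). We may therefore return to $h_1=h_2$, and (\ref{diff}) stays regular along $x=x_\nu$.

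The function $(x-x^{(1)})(x-x^{(2)})G_\nu$ is regular as well. At $x=x^{(1)}$ it equals $\sigma(\nu-\sigma)(h_1-h_2)R_{p'\nu,\,p}$. Exactly one denominator in (\ref{R}) vanishes at $h_1=h_2$. It has $(i,j)=(-\sigma p',p)$ and equals $h_2-h_1$. By (\ref{mass}) no numerator vanishes identically. So at $h_1=h_2$ the function $G_\nu$ has a pole of order exactly two.

\subsection{The general form of the polar part}

Both cases can be written in one formula. For each $L$ and all large $\nu$, up to terms regular along $x=x_\nu$,
\beq
\cZ_f\simeq q^{\ell_\nu}G_\nu\,\big[1+\theta_\nu(x-x_\nu)\partial_x\big]\cZ_f(x+\eta,y)\quad\bmod q^{\ell_\nu+L}. \label{polar}
\eeq
Here $G_\nu$ is the coefficient of $q^{\ell_\nu}$ in $\cZ$, and it has a pole of order exactly $d$. The data are
\[
\begin{array}{c|ccccc}
 & x_\nu&\ell_\nu&\eta&d&\theta_\nu\\ \hline
\e_1/\e_2\notin{\mathbb Q}&\nu\e_1+s\e_2&s\nu&-2s\e_2&1&0\\
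\e_1/\e_2\in{\mathbb Q}&(\nu+\sigma)h&pp'\nu&-2\sigma h&2&2\sigma/(\nu-\sigma)
\end{array}
\]
In the first line $s\ge1$ is arbitrary but fixed. The second line follows from the Taylor expansion of (\ref{diff}), since $\xi(x)=x+\eta+\theta_\nu(x-x_\nu)$.

The leading Laurent coefficient $\rho_\nu(y)$ of $G_\nu$ is a non-zero constant times the $y$-dependent factors of some $R_{rs}$ with $r\ge\nu$. We need one property of it. If finitely many $E_J\in\C(a)$ do not depend on $\nu$, then
\beq
\sum_JE_J(x_\nu,y)\,\partial_y^J\rho_\nu=0\ \mbox{ for all large }\nu\quad\Longrightarrow\quad\mbox{all }E_J=0. \label{generic}
\eeq
For $n=2$ this only says that a rational function with infinitely many zeros vanishes. For $n>2$ clear denominators, and suppose that $J$ is componentwise maximal with $E_J\ne0$. Consider on $x=x_\nu$ the grid of points $y^0$ where each $a_\gamma-a_1$ belongs to $\{0,\e_1,\dots,(\nu-1)\e_1\}$. At such a point all weights $\omega$ and all $n\phi$ lie in $\Lambda$, so no numerator of $\rho_\nu$ vanishes. Each denominator involves a single $y_\gamma$. Thus $\rho_\nu$ is $\prod_\gamma(y_\gamma-y^0_\gamma)^{-d_\gamma}$, with all $d_\gamma\ge1$, times a function regular and non-zero at $y^0$.

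The coefficient of $\prod_\gamma(y_\gamma-y_\gamma^0)^{-d_\gamma-J_\gamma}$ in (\ref{generic}) is then a non-zero multiple of $E_J(x_\nu,y^0)$. The polynomial $E_J(x_\nu,\cdot)$ vanishes on a grid of side $\nu$, hence identically for large $\nu$. So $E_J=0$, a contradiction.

\section{Relations among the correlators}

\subsection{The polar part of a relation}

Put $\cZ_K^{(j)}=\cZ_K(x+j\eta,y)$. Introduce indeterminates $z^{(j)}_{K,I}$, whose values are $\partial^I\cZ^{(j)}_K$. Here $K$ is basic, and $I=(I_0,I')$ counts derivatives in $x$ and in $y$. We allow all $j\ge0$ in the rational case and only $j=0$ otherwise. A \emph{relation} is a polynomial $P$ in these indeterminates, with coefficients in $\cR$, whose value is zero. We write $c^{(j)}_{K,I}$ for the value of $\partial P/\partial z^{(j)}_{K,I}$.

Set $\nu_0=\nu$ and, in the rational case, $\nu_j=\nu-2\sigma j$. Then $x_\nu+j\eta=x_{\nu_j}$, and $b_j=\ell_{\nu_j}-\ell_\nu$ does not depend on $\nu$. By (\ref{polar}) we have $\cZ_K^{(j)}\simeq q^{\ell_\nu}\delta_\nu\cZ^{(j)}_K$ along $x=x_\nu$, where
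\beq
\delta_\nu\cZ_K^{(j)}=q^{b_j}\big(G^{(j)}_\nu+H^{(j)}_\nu\partial_x\big)\cZ_K^{(j+1)},
\eeq
\[
G_\nu^{(j)}=G_{\nu_j}(x+j\eta,y),\qquad H_\nu^{(j)}=\theta_{\nu_j}(x-x_\nu)\,G^{(j)}_\nu .
\]
For a relation $P$ define
\beq
\delta_\nu P=\sum_{K,I,j}c^{(j)}_{K,I}\,\partial^I\delta_\nu\cZ^{(j)}_K . \label{dP}
\eeq
Evaluate $P$ on the derivatives of $\cZ^{(j)}_K-q^{\ell_\nu}\delta_\nu\cZ_K^{(j)}$. The coefficients of $P$ involve only finitely many rational functions of $a$. So for large $\nu$ the result is regular along $x=x_\nu$ modulo $q^{\ell_\nu+L-C}$, where $C$ depends only on $P$. By Taylor's formula the same result equals $-q^{\ell_\nu}\delta_\nu P+O(q^{2\ell_\nu-C})$. As $L$ is arbitrary and $\ell_\nu\to\infty$, we conclude that
\beq
\mbox{for each $k$, }\ [q^k]\,\delta_\nu P\ \mbox{ is regular along $x=x_\nu$ for all large $\nu$.} \label{key}
\eeq

We say that $P$ has \emph{type} $(I,j)$ if three conditions hold. Some $z^{(j)}_{K,I}$ occurs in $P$. No variable in $P$ has more than $I_0$ derivatives in $x$, and those with exactly $I_0$ all have upper index $j$. Finally, $I'$ is componentwise maximal among the $y$-indices of the latter. For such a $P$ we abbreviate $c_K=c^{(j)}_{K,I}$. We now draw two consequences from (\ref{key}).

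\medskip
\noindent(i) \emph{A relation of type $(I,j)$ implies}
\beq
\sum_Kc_K\,\cZ^{(j+1)}_K=0. \label{lin}
\eeq
Indeed, a pole of order $d+I_0$ in (\ref{dP}) arises only when $I_0$ derivatives in $x$ act on $G^{(j)}_\nu$. Its absence means that, at each order in $q$ and for large $\nu$,
\[
\sum_{K,J}c^{(j)}_{K,(I_0,J)}\,\partial_y^J\big(\rho_{\nu_j}\cZ_K^{(j+1)}\big)\Big|_{x=x_\nu}=0 .
\]
Expand by the Leibniz rule. Since $I'$ is maximal, the coefficient of $\partial_y^{I'}\rho_{\nu_j}$ is the left side of (\ref{lin}). It vanishes by (\ref{generic}), applied after the shift of $x$ by $j\eta$.

\medskip
\noindent(ii) \emph{In the rational case, a relation of type $((I_0,I'),j)$ implies one of type $((I_0+1,I'),j+1)$ with the same $c_K$.}

To see this, consider sequences $(g_\nu)$ of rational functions, modulo those for which $g_\nu$ is regular along $x=x_\nu$ for all large $\nu$. The quotient is a vector space over $\C(a)$, because a fixed rational function is regular along all but finitely many of these hyperplanes. The sequence $(H^{(j)}_\nu)$ is non-zero in it, since $d=2$ and $\theta_\nu\ne0$. Choose a $\C(a)$-linear functional $\psi$ which takes the value $1$ on this sequence.

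By the Leibniz rule, $\delta_\nu P$ is the value of a finite sum $\sum_ig_{i,\nu}P_i$. The $g_{i,\nu}$ are derivatives of the $G$'s and $H$'s, and the $P_i$ are polynomials over $\cR$ which do not depend on $\nu$. Applying $\psi$ to (\ref{key}) at each order in $q$ shows that
\beq
P'=q^{-b_j}\sum_i\psi(g_i)\,P_i
\eeq
is again a relation.

The variables of $P'$ have at most $I_0+1$ derivatives in $x$. This number is reached only in the terms where all $x$-derivatives in $\partial^{(I_0,J)}(H^{(j)}_\nu\partial_x\cZ_K^{(j+1)})$ act on the second factor. The variables so obtained have upper index $j+1$ and $y$-index $\le J$. By the maximality of $I'$ and the normalization of $\psi$,
\[
\frac{\partial P'}{\partial z^{(j+1)}_{K,(I_0+1,I')}}=\frac{\partial P}{\partial z^{(j)}_{K,I}},
\]
which proves (ii).

\subsection{Algebraic independence}

Suppose that the main result fails. Among the non-zero relations in the variables $z^{(0)}_{K,I}$ take one, $P$, of least total degree. It is not constant, so it has a type $(I,0)$. Its partial derivatives have lower degree, and hence the series $c_K(a)$ do not all vanish. For two points $a,b$ of the Coulomb branch set
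\beq
F(a,b)=\sum_Kc_K(a)\,\cZ_K(b).
\eeq
We show that $F=0$.

Each coefficient of $F$ is a finite sum of products of a rational function of $a$ and one of $b$. Hence the set $U$ of constant traceless vectors $v$ with $F(a,a+v)=0$ is Zariski closed. Let $e_\alpha$ be the unit vectors and $e=e_2-e_1$. In the irrational case, (i) holds for every $s$ and gives $-s\e_2e\in U$. In the rational case, repeated use of (ii) followed by (i) gives $\frac12j\eta e\in U$ for every $j\ge1$. In both cases the whole line $\C e$ lies in $U$.

For $n>2$ we need the other directions. Assume that a line $v+\C e$ lies in $U$, so that
\beq
\sum_Kc_K(b-v-te)\,\cZ_K(b)=0 \label{line}
\eeq
identically in $b$ and $t$. Fix $\gamma\ge3$ and consider the hyperplane $b_\gamma-b_1=x_\nu$ in the space of $(b,t)$. On it $b-v-te$ still takes all values, because $t$ is free. Every coefficient of $c_K(b-v-te)$ is therefore regular along it.

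Take the pole of order $d$ in (\ref{line}), using (\ref{polar}) with the index $2$ replaced by $\gamma$. It shows that
\[
\sum_Kc_K(b-v-te)\,\cZ_K\big(b+\tfrac12\eta(e_\gamma-e_1)\big)
\]
vanishes on the hyperplane to any given order in $q$, once $\nu$ is large. A rational function which vanishes on infinitely many parallel hyperplanes is zero. So the line $v+\frac12\eta(e_\gamma-e_1)+\C e$ lies in $U$ too. By iteration $U$ contains a Zariski dense set, and $F(a,b)=0$ for independent $a$ and $b$.

Let $q^k$ be the lowest power occurring in the $c_K$. At that order $F=0$ reads
\[
\sum_K[q^k]c_K(a)\ K\Big(\sum_\alpha b_\alpha^2,\dots,\sum_\alpha b_\alpha^n\Big)=0 .
\]
These power sums are algebraically independent, so all $[q^k]c_K$ vanish. This contradicts the choice of $k$ and completes the proof.

\subsection{The chiral ring}

Consider the pure theory or fundamental matter. Take any polynomial over $\cR$ in the $\cZ_f$ and in their derivatives with respect to $a$ and $q$. Matone's relation (\ref{matone}) removes the $q$-derivatives, and (\ref{reduce}) leaves only basic monomials. By the main result, the original expression vanishes only if the reduced polynomial is identically zero. Thus (\ref{matone}) and (\ref{loop}) generate all relations. For adjoint matter we have proved the independence of the basic correlators, and we refer to \cite{qq,RS} for the reduction of the others.

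The independence can be restated with $q$-derivatives. By (\ref{matone}), the passage from $\cZ_{O_2^iK}$ to $(q\partial_q)^i\cZ_K$ is triangular and invertible. So is the passage from the derivatives of $\cZ_K$ to those of $\cZ$ and of $\langle K\rangle$, $K\neq1$. Hence \emph{the series}
\beq
\cZ,\qquad\langle O_3^{k_3}\cdots O_n^{k_n}\rangle,\quad(k_3,\dots,k_n)\ne0, \label{free}
\eeq
\emph{satisfy no algebraic partial differential equation in $a$ and $q$, singly or jointly.}

For $SU(3)$ this shows that $\langle O_3^2\rangle$ is not related to $\langle O_2\rangle$ and $\langle O_3\rangle$ even by a differential equation. For $SU(2)$ with four flavours or an adjoint, $\cZ$ is, up to an $a$-independent factor, the four-point Virasoro block on the sphere or the one-point block on the torus \cite{AGT}. Under (\ref{mass}), and at every central charge, these blocks therefore obey no algebraic differential equation in $q$ and the internal dimension.

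\subsection{Matone's equation and the potential $V(u)$}

Let $n=2$, $a=a_1$ and $u=\langle O_2\rangle$. Define $V$ by (\ref{PF}), at fixed $q,\e_1,\e_2$. With primes denoting $a$-derivatives, $\partial_u=(1/u')\partial_a$ and
\beq
V=\frac{u''}{a\,u'^{\,3}},\qquad \partial_u^jV=\frac{u^{(j+2)}}{a\,u'^{\,j+3}}+\big(\mbox{terms in }a,u',\dots,u^{(j+1)}\big).
\eeq
We have shown that $u,u',u'',\dots$ are algebraically independent over $\cR$. Each $\partial_u^jV$ contains a new one of them. So \emph{$u,V,\partial_uV,\partial_u^2V,\dots$ are algebraically independent over $\C((q))$.}

Thus for $\e_1\e_2\ne0$ the potential is not a rational function of $u$. Nor can it be built from finitely many solutions of algebraic differential equations by algebraic operations, composition and inversion. This excludes elliptic, hypergeometric, modular and Painlev\'e functions. The statement concerns the exact function, and does not exclude closed forms for the single terms of its expansion in $\e_1,\e_2$.

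Equivalently, the Wronskian in $a$ of any finite set of distinct monomials in $u,V,\partial_uV,\dots$ is a non-zero series. Wherever the instanton series converges locally uniformly in $a$ and $q$, the conclusion therefore holds also at each numerical value of $q$ outside a countable set.

\section{The higher Casimirs}

By (\ref{free}), no finite number of derivatives of the prepotential $\e_1\e_2\log\cZ$ can give $\langle O_m\rangle$ for $3\le m\le n$. We now show that in the pure theory a sum over shifted v.e.v.'s does. Expansions of the blow-up partition function in chiral operators have been studied at $\e_1=\e_2=0$ in \cite{EGM}, for $SU(2)$ in \cite{BGMT}, and for five-dimensional Wilson loops in \cite{Wang}. Here we use such an expansion in the opposite direction. In this section $\e_1,\e_2$ are variables.

Let $\vec k\in\Z^n$ with $\sum k_\alpha=1$. Let $\bar k$ be its traceless part, and put $N_{\vec k}=\frac12(\vec k^2-1)$. Define $l_{\vec k}=\prod_{\alpha\ne\beta}l(a_\alpha-a_\beta,k_\alpha-k_\beta)$, where
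\[
l(x,\kappa)=\begin{cases}\prod_{i,j\ge0,\ i+j\le-\kappa-1}(x-i\e_1-j\e_2)&\kappa<0,\\
\prod_{i,j\ge1,\ i+j\le\kappa}(x+i\e_1+j\e_2)&\kappa\ge0.\end{cases}
\]
With $D_{\vec k}=a\cdot\vec k+\e N_{\vec k}+\e_1q_1\partial_{q_1}+\e_2q_2\partial_{q_2}$, set for $m\ge0$
\begin{multline}
\cB_m[f]=(-1)^{n-1}\sum_{\vec k}\frac{q^{N_{\vec k}}}{l_{\vec k}}\,D_{\vec k}^{\,n-1+m}\Big[\cZ_f(a+\e_1\bar k;\e_1,\e_2-\e_1;q_1)\\
\times\cZ(a+\e_2\bar k;\e_1-\e_2,\e_2;q_2)\Big]_{q_1=q_2=q}. \label{B}
\end{multline}
Only finitely many $\vec k$ contribute at each order in $q$.

By the fixed point formula of \cite{NY1}, (\ref{B}) generates integrals over the moduli spaces of framed sheaves on the blow-up of $\C^2$, with one unit of flux through the exceptional curve. The integrand is a polynomial in the observable $\mu(C)$ attached to that curve, and in the Chern characters at one of its two fixed points.

We use the following result \cite[Section 1.5 and Theorem 2.6]{NY3}. Such a generating series equals $\sum_jq^j\cZ_{g_j}$, where the $g_j$ are polynomials in $O_2,\dots,O_n$ with coefficients in $\C[\e_1,\e_2]$, independent of $a$ and of the winding number.

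Let $f$ be a homogeneous polynomial in $O_2,\dots,O_n$. Give $a,\e_1,\e_2$ degree one and $q$ degree $2n$. Then (\ref{B}) is homogeneous of degree $m+\deg f$. Hence $\cB_m[f]=\cZ_g$ for a polynomial $g(O_2,\dots,O_n,\e_1,\e_2,q)$ of that degree.

We read off the leading part of $g$ at $q=0$. Only the unit vectors $\vec k=e_\alpha$ contribute there:
\beq
\cB_m[f]\big|_{q=0}=\sum_\alpha\frac{a_\alpha^{\,n-1+m}\,f(a+\e_1\bar e_\alpha)}{\prod_{\beta\ne\alpha}(a_\alpha-a_\beta)}, \label{B0}
\eeq
where $f$ is evaluated on power sums. At $\e_1=0$ this is $h_m(a)f(a)$, with $h_m$ the complete symmetric polynomial. We regard $h_m$ as a polynomial in $O_2,\dots,O_n$. For $n\ge m$,
\[
h_2=\tfrac12O_2,\qquad h_3=\tfrac13O_3,\qquad h_4=\tfrac14O_4+\tfrac18O_2^2,\quad\dots
\]

For $f=1$ the sum (\ref{B0}) is exactly $h_m$, and for $m<2n$ the degree leaves no room for $q$ in $g$. We obtain
\beq
\langle h_m\rangle=\frac{\cB_m[1]}{\cZ},\qquad 0\le m<2n . \label{higher}
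\eeq
The right side contains only the partition function, and the identity is exact in $q,\e_1,\e_2$. In particular $\langle\tr\varphi^3\rangle=3\,\cB_3[1]/\cZ$ for every $n\ge3$.

For general $f$, each term of $g-h_mf$ contains $\e_1$, $\e_2$ or $q$, and so has lower degree in the $O$'s. Therefore
\beq
\cZ_{h_mf}=\cB_m[f]+\sum_{\deg K<m+\deg f}C_K(\e_1,\e_2,q)\,\cZ_K \label{rec}
\eeq
with $K$ basic. The polynomials $C_K$ are fixed, one power of $q$ at a time, by the terms of winding number at most $(m+\deg f)/2n$.

Every correlator on the right of (\ref{rec}), including the one inside $\cB_m[f]$, has lower degree than $h_mf$ when $m\ge2$. Since $h_2,\dots,h_n$ generate the polynomials in $O_2,\dots,O_n$, induction on the degree and (\ref{reduce}) express every $\cZ_f$ as a finite combination of iterated sums (\ref{B}) built from $\cZ$ alone. The prepotential, as a function of $a,q,\e_1,\e_2$, thus determines all single-trace and multi-trace correlators of the pure theory.

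\appendix
\section{Appendix}

We verify (\ref{higher}) for $SU(2)$ at one instanton. Put $X=a_1-a_2$ and $\Delta=\e_2-\e_1$. The coefficient of $q$ in $\cZ$ is $\zeta=2/[\e_1\e_2(\e^2-X^2)]$. To this order only $\vec k=(1,0)$ and $(0,1)$ contribute to (\ref{B}). They give $[t(X)-t(-X)]/X$, with
\beq
t(X)=\frac{2}{\Delta(\e+X)}\left[\frac{(X/2+\e_1)^{m+1}}{\e_1(\Delta-X)}+\frac{(X/2+\e_2)^{m+1}}{\e_2(\Delta+X)}\right].
\eeq
The residues of $t$ at $X=\pm\Delta$ are opposite, so these poles drop out of its odd part. The residue at $X=-\e$ is $-(\Delta/2)^m/(\e_1\e_2)$ for even $m$ and zero for odd $m$. At infinity,
\[
t(X)=-\frac{(X/2)^{m-1}}{2\e_1\e_2}\,\big(1+O(X^{-2})\big).
\]
The coefficient of $q$ in $\cB_m[1]$ is therefore $\zeta$ for $m=0$, and zero for $m=1,3$. For $m=2$ it is
\beq
\frac{\Delta^2}{4}\,\zeta-\frac1{2\e_1\e_2}=\Big(\frac{X^2}{4}-\e_1\e_2\Big)\zeta .
\eeq
For $SU(2)$ one has $h_1=h_3=0$, and $h_2=X^2/4-\e_1\e_2|Y|$ at a fixed point. All four values agree with (\ref{higher}).

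\end{document}
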